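# Arithmetical completeness of the reflection calculus with conservativity operators and full uniform reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beklemishev proved that the strictly positive calculus $\mathrm{RC}\omega$ of uniform reflection principles is arithmetically complete over PA. He later introduced a calculus $\mathrm{RC}^\nabla$ with partial conservativity operators and conjectured that it is complete over every sound extension of elementary arithmetic. We prove this conjecture, for a calculus containing both systems. A single interpretation refutes all underivable sequents, and we determine exactly the base theories over which completeness holds. The combined calculus is decidable in polynomial time.

## 1. Introduction

### The calculi

Formulas are built from variables and $\top$ by $\wedge$ and the modalities $\Diamond_\alpha$ ($\alpha\le\omega$) and $\nabla_n$ ($n<\omega$). The calculus $\mathrm{RC}^\nabla\omega$ has the following axioms and rules, where $M$ is $\Diamond$ or $\nabla$.

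1. $A\vdash A$; $A\vdash\top$; $A\wedge B\vdash A$; $A\wedge B\vdash B$. From $A\vdash B$ and $B\vdash C$ infer $A\vdash C$. From $A\vdash B$ and $A\vdash C$ infer $A\vdash B\wedge C$. From $A\vdash B$ infer $M_\alpha A\vdash M_\alpha B$.
2. $M_\alpha M_\alpha A\vdash M_\alpha A$. For $m<\alpha$: $M_\alpha A\vdash M_mA$ and $M_\alpha A\wedge M_mB\vdash M_\alpha(A\wedge M_mB)$.
3. $A\vdash\nabla_nA$ and $\Diamond_nA\vdash\nabla_nA$. For $m\le n$: $\Diamond_m\nabla_nA\vdash\Diamond_mA$ and $\nabla_n\Diamond_mA\vdash\Diamond_mA$.
4. $\Diamond_\omega A\vdash A$.

Omitting all $\nabla_n$ gives $\mathrm{RC}\omega$ [1]. Omitting $\Diamond_\omega$ gives $\mathrm{RC}^\nabla$ [2]. Omitting both gives RC.

Let EA be elementary arithmetic. Fix a *Gödelian* extension $T$ of EA. This means that the axioms of $T$ are given by an elementary formula, its numeration, and that $T$ contains EA provably in EA. A *theory* is $T$ together with a further elementarily numerated set of axioms. We write $+$ for union and identify a sentence $\varphi$ with $T+\varphi$. Put
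$$U\le V\quad\text{iff}\quad \mathrm{EA}\vdash\forall x\,(\Box_Vx\to\Box_Ux),$$
and write $U\equiv V$ if $U\le V\le U$. The operators on theories are:

- $\Diamond_nU$, the $\Pi_{n+1}$ sentence expressing uniform $\Pi_{n+1}$-reflection for $U$;
- $\Diamond_\omega U=T+\{\Diamond_nU:n<\omega\}$;
- $\nabla_nU=T+{}$all $\Pi_{n+1}$ theorems of $U$.

An *interpretation* $*$ assigns theories to variables. It extends to all formulas by $\top^*=T$, $(A\wedge B)^*=A^*+B^*$ and $(M_\alpha A)^*=M_\alpha A^*$.

### Previous results

Dashkov [6] showed that RC is the strictly positive fragment of Japaridze's arithmetically complete logic GLP, and that it is decidable in polynomial time. Beklemishev [1] proved that $\mathrm{RC}\omega$ is decidable in polynomial time and arithmetically complete for $T=\mathrm{PA}$. His refuting interpretation depends on the sequent. Later completeness theorems concern many-sorted variants [4] and a quantified calculus with one modality [5]. Neither has conservativity operators. The logic of $\Pi_1$-conservativity [8] treats a binary relation between sentences rather than operators on theories.

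In [2], Beklemishev proved that $\mathrm{RC}^\nabla$ is sound, that it is incomplete for its Kripke frames, and that its *variable-free* fragment is decidable and arithmetically complete. Conjecture 1 of [2] states that the whole of $\mathrm{RC}^\nabla$ is arithmetically complete whenever $T$ is sound. I know of no earlier proof of this for any $T$. Recently Pakhomov and Lazar [13] proved arithmetical soundness and Kripke completeness for a different calculus with a conservativity modality, over second-order arithmetic.

### New results

**Theorem 1.** *Let $L$ be $\mathrm{RC}^\nabla\omega$, $\mathrm{RC}^\nabla$ or $\mathrm{RC}\omega$. Let $T$ be a Gödelian extension of EA over which every variable-free formula of $L$ denotes a consistent theory; for example, let $T$ be sound. Then there is one interpretation $*$ such that, for all formulas $A,B$ of $L$,*
$$A\vdash_LB\iff A^*\le B^*\iff A^*\text{ proves every axiom of }B^*.$$

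**Theorem 2.** *$\mathrm{RC}^\nabla\omega$ is decidable in polynomial time and is conservative over $\mathrm{RC}^\nabla$ and $\mathrm{RC}\omega$.*

Theorem 1 strengthens the main theorem of [1] in three ways. It adds all the operators $\nabla_n$, it allows base theories as weak as EA, and it is uniform. It also proves Conjecture 1 of [2]. That conjecture uses $T$-provable inclusion, which for sound $T$ lies between the last two conditions of the theorem.

The hypothesis on $T$ is necessary. If a variable-free $W$ denotes an inconsistent theory, then the underivable sequent $W\vdash p$ holds under every interpretation.

### Method and credits

Section 3 defines a recursive test that implies derivability. Sections 4–6 turn a failure of the test into an arithmetical counterexample. Over weak $T$ this works only for certain antecedents, and Section 7 shows that these suffice.

Describing a tree by exclusive self-referential sentences is Solovay's idea [14]. Our sentences for $\nabla_n$ adapt the partially conservative sentences of Guaspari and Solovay [7, 11]. Choosing a branch by the residue of a first failure is related to constructions of Solovay and Pakhomov; see [12]. Ordered formulas come from [1, 2]. The last step follows the idea of the uniform Solovay theorem (Artemov, Avron, Boolos, Montagna, Visser) and uses a Kripke–Mostowski independent formula.

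## 2. Arithmetical preliminaries

We use standard arithmetization and partial truth definitions [3, 9]. Formula classes are taken up to equivalence in EA. The class $\Sigma_0=\Pi_0$ consists of the elementary formulas, and $I\Sigma_0$ means EA. As in [2, §2], $\nabla_nU$ is numerated so that, provably in EA, its theorems are the $T$-consequences of $\Pi_{n+1}$ theorems of $U$.

By Parikh's theorem, proofs whose existence is provable in EA have elementary bounds. Finitely many such proofs can therefore be assembled inside EA without collection. In particular, if EA proves that every *axiom* of $V$ is a theorem of $U$, then $U\le V$. We use this without further mention.

Let $R^n_U(u)$ be the $\Pi_{n+1}$ formula "if $u$ is a $U$-proof of a $\Pi_{n+1}$ sentence, then that sentence is true". Thus $\Diamond_nU$ is $\forall u\,R^n_U(u)$, and $\Diamond_0U$ is equivalent to $\mathrm{Con}(U)$.

Write $U\le_nV$ if EA proves that every $\Sigma_n$ theorem of $V$ is a theorem of $U$. Let $\le_\omega$ be $\le$. These relations are transitive, and $\nabla_nU\le_nU$.

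We need the following standard facts [1, 2, 3].

**(F1)** Provably in EA, $U\vdash\forall v\le\bar u\,R^n_U(v)$ for every $u$.

**(F2)** All the operators are monotone for $\le$, and $\Diamond_nU\le\nabla_nU$. Also $\Diamond_nU\vdash\Diamond_mU$ for $m\le n$. If $U\le_nV$, then $\Diamond_nU\vdash\Diamond_nV$, because $\Sigma_n$-reflection implies $\Pi_{n+1}$-reflection.

**(F3)** For $\sigma\in\Sigma_{n+1}$ we have $\sigma+M_nU\le M_n(U+\sigma)$. For every sentence $\sigma$ we have $\sigma+\Diamond_\omega U\le\Diamond_\omega(U+\sigma)$. Both follow from the deduction theorem.

**(F4)** $\Diamond_nU\vdash\Diamond_n(U+\neg\Diamond_nU)$. This is the formalized second incompleteness theorem for $n$-provability.

**(F5)** $\Diamond_{n+1}T\vdash I\Sigma_n$ [10]. Moreover, $I\Sigma_n$ codes bounded $\Sigma_n$ sets and collects witnesses for boundedly many instances of a $\Sigma_n$ formula into a sequence.

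Facts (F2)–(F4) are verifiable in EA uniformly in $n$, in $\sigma$, and in numerical parameters of the numerations. For example, if EA proves that $U_k$ contains $V_k$ for all $k$, then it proves that $\Diamond_nU_k\vdash\Diamond_nV_k$ for all $n,k$.

Facts (F2) and (F3) give **soundness**: if $A\vdash B$ is derivable, then $A^*\le B^*$ for every $*$. For $\mathrm{RC}^\nabla$ this is the proof of [2, Theorem 1]. Axiom 4 holds because $\Diamond_nU\le\nabla_nU$ uniformly in $n$. The other axioms for $\Diamond_\omega$ follow from this, the definition and (F3).

The same facts give **locality**, by induction on $B$. Suppose $\sigma+p^*\equiv\sigma+p^\dagger$ for all variables $p$. Then
$$\sigma+B^*\equiv\sigma+B^\dagger,$$
provided that $\sigma\in\Sigma_1$ or that $\Diamond_\omega$ is the only modality in $B$.

## 3. A recursive test

For $m<\alpha$ and $m<n$, the calculus proves
$$\Diamond_\alpha(A\wedge M_mB)\dashv\vdash\Diamond_\alpha A\wedge\Diamond_mB,\qquad \nabla_n(A\wedge M_mB)\dashv\vdash\nabla_nA\wedge M_mB.\tag{1}$$
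From left to right, use monotonicity for the first conjunct; for the second, lower the outer index to $m$ and contract. From right to left, use the last axiom of group 2, together with $\Diamond_mB\vdash\nabla_mB$ and $\Diamond_mB\dashv\vdash\nabla_m\Diamond_mB$.

Fix a finite set $\Lambda$ containing $0$, $\omega$ and all indices in the sequent under consideration. For finite $n\in\Lambda$, let $n^+$ be the next element of $\Lambda$. Let $\nabla_\omega A$ abbreviate $A$. We ignore the order and bracketing of conjunctions, and conjuncts $\top$.

- A formula *of level $\omega$* is a conjunction of variables and formulas $\Diamond_\omega C$, where each $C$ has level $\omega$. These $C$ are its *children*.
- A formula *of level $n$* has the form
$$A=A^h\wedge\bigwedge_{i\in I}\Diamond_nA_i\wedge\bigwedge_{j\in J}\nabla_nA_j.$$
Its *head* $A^h$ has level $n^+$. Its *$\Diamond$-children* $A_i$ and *$\nabla$-children* $A_j$ have level $n$.

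Conjunctions may be empty, and the level is regarded as part of the data. The head does not count as a child.

Applying (1) from left to right converts any formula to an equivalent formula of level $0$. This takes polynomial time, since each step keeps the number of modalities and lowers the sum of their depths. For formulas of $\mathrm{RC}^\nabla$ or $\mathrm{RC}\omega$, the conversion stays within that subsystem.

For $A,B$ of the same level we define three relations by recursion.

*At level $\omega$:*

- $A\Rightarrow^\Diamond B$ iff $C\Rightarrow^\nabla B$ for some child $C$ of $A$.
- $A\Rightarrow B$ and $A\Rightarrow^\nabla B$ both mean that every variable conjunct of $B$ occurs somewhere in $A$, and $A\Rightarrow^\Diamond D$ for every child $D$ of $B$.

*At a finite level,* say that $A$ *covers* $B$ if $A\Rightarrow^\Diamond D$ for every $\Diamond$-child $D$ of $B$, and $A\Rightarrow^\nabla D$ for every $\nabla$-child $D$ of $B$.

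- $A\Rightarrow B$ iff $A^h\Rightarrow B^h$ and $A$ covers $B$.
- $A\Rightarrow^\nabla B$ iff one of the following holds.
  - *Head clause:* $A^h\Rightarrow^\nabla B^h$ and $A$ covers $B$.
  - *Child clause:* $C\Rightarrow^\nabla B$ for some child $C$ of $A$.
- $A\Rightarrow^\Diamond B$ iff one of the following holds.
  - *Head clause:* $A^h\Rightarrow^\Diamond B^h$, and $A\Rightarrow^\Diamond D$ for every child $D$ of $B$.
  - *Child clause:* $C\Rightarrow^\nabla B$ for some $\Diamond$-child $C$ of $A$, or $C\Rightarrow^\Diamond B$ for some $\nabla$-child $C$ of $A$.

Call a formula *$\Diamond$-free* if no $\Diamond_\alpha$ occurs in it. Call it *trivial* if it is $\Diamond$-free and variable-free.

**Lemma 3.** *Let $A,B$ have level $\alpha$.*

(a) *The relations $A\Rightarrow B$, $A\Rightarrow^\nabla B$, $A\Rightarrow^\Diamond B$ imply $A\vdash B$, $A\vdash\nabla_\alpha B$, $A\vdash\Diamond_\alpha B$, respectively. If $A\Rightarrow B$ and both formulas belong to $\mathrm{RC}^\nabla$, or both to $\mathrm{RC}\omega$, then $A\vdash B$ in that subsystem.*

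(b) *If $A$ is $\Diamond$-free, then $A\not\Rightarrow^\Diamond B$.*

(c) *If $B$ is trivial, then $A\Rightarrow^\nabla B$. If in addition $A$ is not $\Diamond$-free, then $A\Rightarrow^\Diamond B$.*

*Proof.* All parts are inductions along the recursion.

(a) The head clauses are justified by (1), followed by lowering $n^+$ to $n$. The child clauses are justified by group 3 and $\nabla_n\nabla_nB\vdash\nabla_nB$. At level $\omega$, use monotonicity and axiom 4. If $\Diamond_\omega$ does not occur in $A,B$, these derivations do not use it. If no $\nabla_n$ occurs, run the induction in $\mathrm{RC}\omega$, taking "$A\vdash B$ or $A\vdash\Diamond_\alpha B$" as the conclusion from $A\Rightarrow^\nabla B$.

(b) There are no $\Diamond$-children, and every remaining clause requires $\Rightarrow^\Diamond$ for a head or child of $A$.

(c) At level $\omega$ we have $B=\top$, and both claims are clear. At a finite level, the first claim follows from the head clause. For the second, use a $\Diamond$-child if there is one. Otherwise use the head or a $\nabla$-child that is not $\Diamond$-free. ∎

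## 4. Full uniform reflection

**Lemma 4.** *For each $A$ of level $\omega$ there are a theory $\theta$ and an interpretation $\dagger$ such that, for all $B$ of level $\omega$:*

(i) *$\theta\le A^\dagger$, and $p^\dagger$ is inconsistent if $p$ does not occur in $A$;*

(ii) *if $A\not\Rightarrow^\Diamond B$, then $B^\dagger\le\theta$;*

(iii) *if $A\not\Rightarrow^\nabla B$, then $B^\dagger\le\Diamond_\omega\theta$.*

*Proof.* We use induction on $A$. Variables not in $A$ are always sent to $T+\bot$.

Part (iii) follows from (i) and (ii). Indeed, suppose $A\not\Rightarrow^\nabla B$. Either $B$ has a variable conjunct not occurring in $A$, and $B^\dagger$ is inconsistent; or $B$ has a child $D$ with $A\not\Rightarrow^\Diamond D$, and $B^\dagger\le\Diamond_\omega D^\dagger\le\Diamond_\omega\theta$.

If $A$ has no children, take $\theta=T$ and $p^\dagger=T$ for $p$ in $A$. Then (i) and (ii) are immediate.

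Otherwise let $A_0,\dots,A_{r-1}$ be the children, with data $\theta_i,\dagger_i$. Put
$$\kappa_k=\Diamond_k\theta_{k\bmod r},\qquad \varepsilon_k=\neg\kappa_k\wedge\bigwedge_{j<k}\kappa_j,\qquad \theta=T+\{\kappa_k:k<\omega\}.$$
For $p$ occurring in $A$, put
$$p^\dagger=T+\{\varepsilon_k\to\varphi:\ k<\omega,\ \varphi\text{ an axiom of }p^{\dagger_{k\bmod r}}\}.$$

The rest of the argument takes place in EA, uniformly in $k$, with $i=k\bmod r$. The sentences $\varepsilon_k$ are pairwise incompatible, so $\varepsilon_k+p^\dagger\equiv\varepsilon_k+p^{\dagger_i}$ for every variable $p$. By locality, for each $B$ of level $\omega$,
$$\varepsilon_k+B^\dagger\equiv\varepsilon_k+B^{\dagger_i}.\tag{2}$$

(i) The theory $\theta$ refutes every $\varepsilon_k$, so $\theta\le p^\dagger$ for $p$ in $A$. By (F4), $\theta\vdash\Diamond_k(\theta_i+\neg\kappa_k)$. Since $\bigwedge_{j<k}\kappa_j$ is $\Pi_k$, (F3) gives $\theta\vdash\Diamond_k(\theta_i+\varepsilon_k)$. By (2), $\theta_i+\varepsilon_k\le A_i^\dagger$. Hence $\theta\vdash\Diamond_kA_i^\dagger$ for all $k\equiv i\pmod r$, and so $\theta\le\Diamond_\omega A_i^\dagger$.

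(ii) If $A\not\Rightarrow^\Diamond B$, then $A_i\not\Rightarrow^\nabla B$ for every $i$. By (2) and the induction hypothesis, $\varepsilon_k+B^\dagger$ contains $\Diamond_\omega\theta_i$ and so proves $\kappa_k$. Thus $B^\dagger$ refutes every $\varepsilon_k$. By propositional logic it proves every $\kappa_k$. ∎

## 5. Selecting a false sentence

Given $\Pi_{n+1}$ sentences $\pi_i$ ($i<r$), a *selector* for them is a family of $\Sigma_{n+1}$ sentences $\nu_i$ such that EA proves
$$\nu_i\to\neg\pi_i,\qquad\neg(\nu_i\wedge\nu_j)\quad(i\ne j).$$
Its *failure sentence* is
$$\eta=\neg\bigwedge_i\pi_i\ \wedge\ \bigwedge_i\neg\nu_i.$$
This sentence is always $\Sigma_{n+2}$. Write $\pi_i=\forall a\,P_i(a)$ with $P_i\in\Sigma_n$. Both constructions below are syntactic and allow parameters.

**Lemma 5.** *There is a selector with $I\Sigma_n\vdash\neg\eta$.*

*Proof.* Let $\nu_i$ say: for some $a$, $P_i(a)$ is false, and there is a sequence of witnesses for all $P_j(b)$ with $(b,j)$ lexicographically before $(a,i)$. For $n=0$ no witnesses are needed. These sentences form a selector. If some $\pi_i$ fails, $I\Sigma_n$ provides the least failing pair and the required sequence. ∎

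**Lemma 6.** *Let $n,r\ge1$. Suppose EA proves $b\le a\wedge P_i(a)\to P_i(b)$ for each $i$. Then there is a selector such that $\eta\in\Sigma_{n+1}$ and $I\Sigma_{n-1}\vdash\neg\eta$.*

*Proof.* Write $P_i(a)$ as $\exists w\,\varphi_i(a,w)$ with $\varphi_i\in\Pi_{n-1}$. By padding the witness, arrange that $\varphi_i(a,w)$ implies $w>a$. Subscripts of formulas are read modulo $r$.

We first define a $\Sigma_{n-1}$ formula $\mathrm{No}_i(a,u)$. For $n=1$ it is $\forall w<u\,\neg\varphi_i(a,w)$. For $n>1$ it asserts the existence of a sequence of witnesses for all the $\Sigma_{n-1}$ statements $\neg\varphi_i(a,w)$ with $w<u$. In EA, this formula implies $\forall w<u\,\neg\varphi_i(a,w)$ and is preserved when $u$ decreases.

A *chain of length $l$* is a sequence $0=a_0<\dots<a_l$ such that $\varphi_j(a_j,a_{j+1})$ and $\mathrm{No}_j(a_j,a_{j+1})$ hold for all $j<l$. We require witnesses for the latter statements to be supplied by a single sequence. Hence the formula $\mathrm{Ch}(l,a)$, "some chain of length $l$ ends in $a$", is $\Sigma_n$.

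EA proves that of any two chains, one is an initial segment of the other. Indeed, at the first difference the smaller entry would contradict the No-statement for the larger. Finding the first difference needs only elementary induction.

Define
$$\nu_i:\quad\exists l,a\,\bigl(l\equiv i\ (\mathrm{mod}\ r)\wedge\mathrm{Ch}(l,a)\wedge\forall u\,\mathrm{No}_i(a,u)\bigr),$$
$$Q:\quad\forall u\,\exists l,a\,\bigl(\mathrm{Ch}(l,a)\wedge\mathrm{No}_l(a,u)\bigr).$$
Then $\nu_i\in\Sigma_{n+1}$ and $Q\in\Pi_{n+1}$. Clearly $\nu_i$ implies both $\neg\pi_i$ and $Q$. A chain witnessing $\nu_i$ has no proper extension, so it is the unique longest chain. Thus the $\nu_i$ form a selector.

Next, $I\Sigma_{n-1}\vdash Q$. Given $u$, code the relations $\varphi_i$ below $u$. Starting at $0$, repeatedly take the least next entry below $u$ until there is none. Then collect the witnesses for the No-statements.

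We claim that EA proves $Q\wedge\bigwedge_i\neg\nu_i\to\bigwedge_i\pi_i$. Assume the antecedent, and take any chain, of length $l$ and ending in $a$. Since $\nu_l$ fails, there is $u>a$ with $\neg\mathrm{No}_l(a,u)$. Apply $Q$ to this $u$. The resulting chain cannot have length $l$. It cannot be shorter either, because its next entry would be at most $a<u$. So every chain has a proper extension.

Now take any $u$. Choose a chain as in $Q$, of length $l$, and extend it $r+1$ times. This needs no induction, since $r$ is standard. We have $a_{l+1}\ge u$. For each $i$, some $j\in\{l+1,\dots,l+r\}$ is congruent to $i$. Then $P_i(a_j)$ holds, and so does $P_i(u)$. This proves the claim.

It follows that $\eta$ is equivalent in EA to the $\Sigma_{n+1}$ sentence $\neg Q\wedge\neg\bigwedge_i\pi_i$, which $I\Sigma_{n-1}$ refutes. ∎

## 6. The main construction

View a formula $A$ of level $\alpha$ as a finite tree, and write $A_x$ for the formula at node $x$. The successors of a node $x$ of finite level are its head $h(x)$ and its children. Nodes of level $\omega$ are leaves and are not decomposed further.

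A node of finite level $n$ is *special* if $T\nvdash I\Sigma_n$, the node has at least one child, and its head is $\Diamond$-free. In particular, $n\ge1$ for a special node. Call $A$ *admissible* if no $\nabla$-child of a special node has a $\Diamond$-free head. Over PA there are no special nodes, so every $A$ is admissible.

Let $A^\circ$ be the result of replacing all variables of $A$ by $\top$.

**Proposition 7.** *Let $T$ be any Gödelian extension of EA, and let $A$ be admissible of level $\alpha$. There are a theory $\Theta$ and an interpretation $*$ such that $\Theta\le A^*$ and, for all $B$ of level $\alpha$:*

(a) *if $A\not\Rightarrow B$, then $\Theta+B^*\le\Diamond_\alpha\Theta$;*

(b) *if $A\not\Rightarrow^\nabla B$, then $B^*\le\Diamond_\alpha\Theta$;*

(c) *if $A\not\Rightarrow^\Diamond B$, then $B^*\le_\alpha\Theta$.*

*Moreover, $(\Diamond_\alpha A^\circ)^*\vdash\mathrm{Con}(\Theta)$.*

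### Step 1. Definitions

For each leaf $z$, take $\theta_z,\dagger_z$ from Lemma 4 applied to $A_z$. We shall choose a sentence $\delta_z$ by diagonalization. For a node $x$, let $z$ be the leaf reached from $x$ by following heads, and put
$$\Theta_x=\theta_z+\delta_z.$$
Thus $\Theta_x=\Theta_{h(x)}$. Until the $\delta_z$ are chosen, their codes are treated as free variables.

Let $x$ have finite level $n$. Let $S_x(u)$ be the $\Sigma_{n+1}$ formula "some sequence lists witnesses for the truth of all $\Sigma_{n+1}$ sentences that have $\Theta_x$-proofs $\le u$". Provably in EA:

**(S1)** $\Theta_x\vdash S_x(\bar u)$ for every $u$.

**(S2)** If $q$ is a $\Theta_x$-proof of a $\Sigma_{n+1}$ sentence $\sigma$, then $\mathrm{EA}\vdash\forall u\ge\bar q\,(S_x(u)\to\sigma)$.

For each child $y$ of $x$, define the $\Pi_{n+1}$ formula
$$H_y(u)=\begin{cases}R^n_{\Theta_y}(u)&\text{if $y$ is a $\Diamond$-child},\\ S_x(u)\to R^n_{\Theta_y}(u)&\text{if $y$ is a $\nabla$-child}.\end{cases}$$

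If $x$ is not special, put $\pi_y=\forall u\,H_y(u)$. Take a selector $(\nu_y)$ for these sentences from Lemma 5.

If $x$ is special, write $H_y(u)$ as $\forall t\,\exists v\,\varphi_y(u,t,v)$ with $\varphi_y\in\Pi_{n-1}$, and put
$$P_y(a)=\exists w\,\forall u,t\le a\ \varphi_y(u,t,(w)_{u,t}),\qquad\pi_y=\forall a\,P_y(a).$$
The formulas $P_y$ are $\Sigma_n$ and downward closed, so we can take a selector $(\nu_y)$ from Lemma 6. Here $\pi_y$ implies $\forall u\,H_y(u)$ in EA, and the converse holds in $I\Sigma_n$.

In both cases let $\eta_x$ be the failure sentence, and put $\rho_x=\bigwedge_y\pi_y$. The sentences $\rho_x$, $\nu_y$ and $\eta_x$ are exhaustive and pairwise incompatible in EA. Define
$$\gamma_{\rm root}=\top,\qquad\gamma_{h(x)}=\gamma_x\wedge\rho_x,\qquad\gamma_y=\gamma_x\wedge\nu_y.$$
Passing to a head raises the level. Therefore $\gamma_x\in\Sigma_{n+1}$ whenever $x$ has finite level $n$.

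By the simultaneous diagonal lemma, choose the $\delta_z$ so that $\mathrm{EA}\vdash\delta_z\leftrightarrow\gamma_z$ for all leaves $z$. Then $\Theta_x\vdash\gamma_x$ for every $x$, and $\Theta_x\vdash\rho_x$ for $x$ of finite level. Finally, put
$$p^*=T+\bigvee_{z\text{ a leaf}}\gamma_z+\{\gamma_z\to\varphi:\ z\text{ a leaf},\ \varphi\text{ an axiom of }p^{\dagger_z}\}.$$
The $\gamma_z$ are pairwise incompatible. Locality therefore gives
$$\gamma_z+B^*\equiv\gamma_z+B^{\dagger_z}\qquad(B\text{ of level }\omega).\tag{3}$$

### Step 2. We have $\Theta_x\le A_x^*$ for every node $x$

At a leaf this follows from Lemma 4(i) and (3). Let $x$ have finite level $n$, and assume the claim for its successors. The head of $A_x$ is handled by $\Theta_x=\Theta_{h(x)}$.

For each child $y$, the theory $\Theta_x$ proves $\forall u\,H_y(u)$. If $y$ is a $\Diamond$-child, this gives $\Theta_x\le\Diamond_n\Theta_y\le\Diamond_nA_y^*$.

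If $y$ is a $\nabla$-child, argue in EA. Let $u$ be a $\Theta_y$-proof of a $\Pi_{n+1}$ sentence $\pi$. By (S1), $\Theta_x$ proves $R^n_{\Theta_y}(\bar u)$, and hence $\pi$. Thus $\Theta_x\le\nabla_n\Theta_y\le\nabla_nA_y^*$.

### Step 3. Two properties of children

Let $y$ be a child of a node $x$ of level $n$. We show:
$$\gamma_y+\Diamond_n\Theta_y\text{ is inconsistent};\tag{4}$$
$$\Theta_y\le_n\Theta_x\quad\text{if $y$ is a $\nabla$-child}.\tag{5}$$

Since $\gamma_y$ refutes $\pi_y$, for (4) it suffices to show $\Diamond_n\Theta_y\vdash\pi_y$. This is immediate if $x$ is not special. Suppose $x$ is special. By (F1), EA verifies that $\Theta_y\vdash P_y(\bar a)$ for every $a$: the $\Theta_y$-proof lists the $(a+1)^2$ witnesses one at a time. Reflection then gives $\forall a\,P_y(a)$.

For (5), first observe that
$$\Theta_y\vdash\forall u\,H_y(u)\to\pi_y.$$
This needs proof only if $x$ is special. In that case admissibility says that the head of $A_y$ contains a diamond. All indices in that head exceed $n$, so $A_y\vdash\Diamond_{n+1}\top$. By Step 2, soundness and (F5), $\Theta_y\vdash I\Sigma_n$, which suffices.

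Now argue in EA. Let $q$ be a $\Theta_x$-proof of a $\Sigma_{n+1}$ sentence $\sigma$. By (F1), $\Theta_y\vdash\forall u\le\bar q\,H_y(u)$. By (S2), $\neg\sigma\vdash\forall u\ge\bar q\,H_y(u)$. Hence $\Theta_y+\neg\sigma\vdash\pi_y$. But $\Theta_y$ proves $\gamma_y$, which refutes $\pi_y$. So $\Theta_y\vdash\sigma$, and (5) follows.

### Step 4. Failure of the selector

Let $x$ and $B$ have finite level $n$. We show that $\gamma_x+\eta_x+B^*$ is inconsistent in each of these cases:

**(E1)** $B^h$ is nontrivial.

**(E2)** $x$ is special and $B$ is nontrivial.

Let $\zeta=\gamma_x\wedge\eta_x$. Put $m=n$ if $x$ is special, and $m=n+1$ otherwise. By Lemmas 5 and 6 and (F5), $\zeta$ is $\Sigma_{m+1}$ and refutes $\Diamond_mT$. It is also incompatible with $\gamma_z$ for every leaf $z$, and hence with every $p^*$.

We claim that $\zeta+C^*$ is inconsistent for every nontrivial $C$ whose indices are all at least $m$. For variables and formulas $\Diamond_\beta D$, this follows from what was just said. A nontrivial conjunction has a nontrivial conjunct. If $C=\nabla_kD$, then by induction $D^*$ proves the $\Pi_{k+1}$ sentence $\neg\zeta$, and therefore so does $C^*$.

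Apply the claim to $B^h$ for (E1), and to $B$ for (E2).

### Step 5. The three bounds

For a node $x$ and a formula $B$, both of level $\beta$, we prove:

- $(a_x)$ If $A_x\not\Rightarrow B$, then $\Theta_x+B^*\le\Diamond_\beta\Theta_x$.
- $(b_x)$ If $A_x\not\Rightarrow^\nabla B$, then $\gamma_x+B^*\le\Diamond_\beta\Theta_x$.
- $(c_x)$ If $A_x\not\Rightarrow^\Diamond B$, then $\gamma_x+B^*\le_\beta\Theta_x$.

We use induction from the leaves to the root, with a side induction on $B$. At leaves, the claims follow from Lemma 4, (3) and (F3).

Let $x$ have finite level $n$. First note:
$$\text{if $A_x$ does not cover $B$, then }\gamma_x+B^*\vdash\Diamond_n\Theta_x.\tag{6}$$
There are two possibilities.

- $B$ has a $\Diamond$-child $D$ with $A_x\not\Rightarrow^\Diamond D$. By the side induction, $\gamma_x+D^*\le_n\Theta_x$. Then (F3) and (F2) give $\gamma_x+\Diamond_nD^*\vdash\Diamond_n\Theta_x$.
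- $B$ has a $\nabla$-child $D$ with $A_x\not\Rightarrow^\nabla D$. By the side induction, $\gamma_x+D^*$ proves the $\Pi_{n+1}$ sentence $\Diamond_n\Theta_x$. By (F3), so does $\gamma_x+\nabla_nD^*$.

*Proof of $(a_x)$.* By (6), we may assume that $A_x$ covers $B$. Then $A_x^h\not\Rightarrow B^h$, and $(a_{h(x)})$ applies.

*Proof of $(b_x)$.* Again we may assume that $A_x$ covers $B$. Then $A_x^h\not\Rightarrow^\nabla B^h$, and $A_y\not\Rightarrow^\nabla B$ for every child $y$. Split $\gamma_x+B^*$ into the cases $\rho_x$, $\nu_y$ and $\eta_x$.

- In case $\rho_x$, $(b_{h(x)})$ gives $\Diamond_{n^+}\Theta_x$, and hence $\Diamond_n\Theta_x$.
- Each case $\nu_y$ is inconsistent, by $(b_y)$ and (4).
- Case $\eta_x$ is inconsistent by (E1), since $B^h$ is nontrivial by Lemma 3(c).

*Proof of $(c_x)$.* Suppose first that $A_x\not\Rightarrow^\Diamond D$ for some child $D$ of $B$. By (F3) and the side induction,
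$$\gamma_x+B^*\le\gamma_x+\nabla_nD^*\le\nabla_n(\gamma_x+D^*)\le_n\gamma_x+D^*\le_n\Theta_x.$$
Otherwise $A_x^h\not\Rightarrow^\Diamond B^h$, and the child clause fails as well. It suffices to obtain the $\Sigma_n$ theorems of $\Theta_x$ in each of the same finitely many cases.

- In case $\rho_x$, use $(c_{h(x)})$.
- For a $\Diamond$-child $y$ we have $A_y\not\Rightarrow^\nabla B$. So case $\nu_y$ is inconsistent, by $(b_y)$ and (4).
- For a $\nabla$-child $y$ we have $A_y\not\Rightarrow^\Diamond B$. By $(c_y)$ and (5), $\gamma_y+B^*\le_n\Theta_y\le_n\Theta_x$.
- Case $\eta_x$ is inconsistent. If $T\vdash I\Sigma_n$ or $x$ has no children, then $T$ refutes $\eta_x$. If $A_x^h$ is not $\Diamond$-free, then $B^h$ is nontrivial by Lemma 3(c), and (E1) applies. In the remaining case $x$ is special. It has a child, so admissibility implies that $A_x$ is not $\Diamond$-free. By Lemma 3(c), $B$ is nontrivial, and (E2) applies.

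### Step 6. Conclusion

Take $\Theta=\Theta_{\rm root}$. Steps 2 and 5 give everything except the last assertion of the proposition.

Suppose $A\Rightarrow^\nabla\Diamond_\alpha A^\circ$. Then $A\vdash\Diamond_\alpha A^\circ$ by Lemma 3(a), so $A^\circ\vdash\Diamond_\alpha A^\circ$ by substitution. Over the base PA, the formula $A^\circ$ denotes a sound theory, which would then prove its own consistency. This is impossible. So (b) applies to $B=\Diamond_\alpha A^\circ$ and gives $B^*\vdash\mathrm{Con}(\Theta)$. ∎

**Corollary 8.** *For $A,B$ of level $\alpha$, the relations $A\Rightarrow B$, $A\Rightarrow^\nabla B$, $A\Rightarrow^\Diamond B$ are equivalent to $A\vdash B$, $A\vdash\nabla_\alpha B$, $A\vdash\Diamond_\alpha B$, respectively.*

*Proof.* One direction is Lemma 3(a). For the other, apply Proposition 7 with $T=\mathrm{PA}$. Its last assertion shows that $\Theta$ is consistent. Suppose one of the three sequents is derivable but the corresponding relation fails. Then soundness, $\Theta\le A^*$, and (a), (b) or (c) together with (F2) give $\Theta\le\Diamond_\alpha\Theta$. This contradicts Gödel's second incompleteness theorem. ∎

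**Proof of Theorem 2.** Convert both sides of a sequent to level $0$. Each has polynomially many iterated heads and children. Compute the three relations for all pairs of these by dynamic programming. By Corollary 8, this decides derivability in polynomial time. Conservativity follows from Corollary 8 and Lemma 3(a). ∎

## 7. Admissible antecedents suffice

**Lemma 9.** *Let $A,B$ have level $0$. Suppose a node $x_0$ of $A$, of level $n$, carries a formula $G\wedge\nabla_nC$, where $G^h$ and $C^h$ are $\Diamond$-free. Obtain $A^1$ by replacing this occurrence with $G\wedge\Diamond_nC$, and $A^2$ by replacing it with $G\wedge C$. If $A^1\vdash B$ and $A^2\vdash B$, then $A\vdash B$.*

Here $G\wedge C$ has head $G^h\wedge C^h$, and its children are those of $G$ and those of $C$.

*Proof.* Let $x$ be a node on the path from the root to $x_0$, of level $m$. Let $X,X^1,X^2$ be its three versions. We prove, for all $E$ of level $m$,
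$$X^1\vdash E\ \text{ and }\ X^2\vdash E\quad\Longrightarrow\quad X\vdash E.$$
The main induction goes from $x_0$ to the root. The side induction is on the number of modalities in $E$. By Corollary 8, the clauses of Section 3 describe derivability.

The heads of $X^1$ and $X^2$ both derive $E^h$. Hence so does $X^h$. This is the main induction hypothesis if the path continues to the head; otherwise $X$ and $X^1$ have the same head.

It remains to derive each conjunct $M_mD$ of $E$. Besides its condition on heads, the head clause for $X\vdash M_mD$ requires $X$ to derive certain formulas $\Diamond_mD'$ or $\nabla_mD'$, where $D'$ is a child of $D$. Each required formula is a consequence of $M_mD$ and has fewer modalities. By the side induction, $X$ derives all of them. So it suffices to establish either $X^h\vdash M_{m^+}D^h$ or the child clause for $X$.

*Case 1: $x=x_0$ and $M=\nabla$.* The formulas $X^1$ and $X$ have the same head and the same children. The child clause for $\nabla$ ignores the kind of a child. So the clause that holds for $X^1$ gives what is needed.

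*Case 2: $x=x_0$ and $M=\Diamond$.* The head of $X^2$ is $\Diamond$-free. By Lemma 3(b), $X^2$ satisfies the child clause. Thus $G\vdash\Diamond_nD$ or $C\vdash\Diamond_nD$. In either case $G\wedge\nabla_nC\vdash\Diamond_nD$.

*Case 3: the path continues to the head of $x$.* All three versions have the same children. So we are done if $X^1$ or $X^2$ satisfies the child clause. Otherwise both heads derive $M_{m^+}D^h$, and the main induction hypothesis applies.

*Case 4: the path continues to a child $y$.* All three versions have the same head and the same other children. So we are done unless both $X^1$ and $X^2$ satisfy the child clause through $y$. In that event, the main induction hypothesis at $y$ gives the child clause for $X$. ∎

**Corollary 10.** *Given $A,B$ of level $0$ with $A\nvdash B$, one can compute an admissible $A'$ such that $A'\vdash A$ and $A'\nvdash B$. If $A$ belongs to $\mathrm{RC}^\nabla$ or $\mathrm{RC}\omega$, then so does $A'$.*

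*Proof.* As long as there is an occurrence as in Lemma 9, replace $A$ by one of $A^1,A^2$ that does not derive $B$. Theorem 2 makes this choice effective. Both formulas derive $A$ and contain fewer occurrences of $\nabla$. The process therefore stops, and the final formula is admissible. No step introduces $\nabla$ or $\Diamond_\omega$. ∎

## 8. Proof of Theorem 1

By soundness, it suffices to find one interpretation under which $A^*$ fails to contain $B^*$ whenever $A\nvdash_LB$.

Using Theorem 2, enumerate the underivable sequents of $L$ effectively as $A_e\vdash B_e$ ($e<\omega$). They are also underivable in $\mathrm{RC}^\nabla\omega$. Convert each to level $0$, and apply Corollary 10, Lemma 3(a) and Proposition 7. This gives a theory $\Theta_e$, an interpretation $*_e$ and a variable-free formula $W_e$ of $L$ such that
$$\Theta_e\le A_e^{*_e},\qquad\Theta_e+B_e^{*_e}\vdash\mathrm{Con}(\Theta_e),\qquad W_e^{*_e}\vdash\mathrm{Con}(\Theta_e).\tag{7}$$
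The numerations $p^{*_e}$ are computable from $e$ and $p$. Apart from the numeration of $T$, the construction uses only the set $\{n:T\vdash I\Sigma_n\}$. This set is an initial segment of $\omega$, so it is computable.

Let $T_\infty$ be the union of the theories denoted by the variable-free formulas of $L$. It is recursively enumerable. It is consistent by the hypothesis on $T$, since these formulas are closed under conjunction. Fix an elementary proof predicate for it.

By diagonalization, let $s(v)$ be a $\Sigma_1$ formula saying: "there is a $T_\infty$-proof of a sentence of the form $\neg s(\bar j)$, and for the least such proof, $j=v$." Then
$$\mathrm{EA}\vdash s(u)\wedge s(v)\to u=v.$$
Each $s_e=s(\bar e)$ is consistent with $T_\infty$. Otherwise the least such proof would refute a true $\Sigma_1$ sentence, making $T_\infty$ inconsistent.

Define
$$p^*=T+\{s_e\to\varphi:\ e<\omega,\ \varphi\text{ an axiom of }p^{*_e}\}.$$
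To make the numeration elementary, pad each axiom with the computation that certifies it (Craig's trick). For fixed $e$, EA verifies that $s_e$ refutes all the other $s_j$. Hence $s_e+p^*\equiv s_e+p^{*_e}$. By locality,
$$s_e+C^*\equiv s_e+C^{*_e}\quad\text{for every formula }C.$$

Put $U_e=\Theta_e+s_e$. From (7) and (F3) we obtain
$$U_e\le A_e^*,\qquad U_e+B_e^*\vdash\mathrm{Con}(U_e),\qquad T_\infty+s_e\vdash\mathrm{Con}(U_e).$$
A consistent extension of EA proves only true $\Pi_1$ sentences, so $U_e$ is consistent. If $A_e^*$ proved every axiom of $B_e^*$, then $U_e$ would prove its own consistency, contradicting Gödel's second incompleteness theorem. Thus $*$ refutes every underivable sequent. ∎
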